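\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Coding into $L(\mathbb R)$ below a Woodin cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Wd}{\mathsf{Wd}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\claim}[1]{\bigskip\noindent{\bf Claim #1.}}
\newcommand{\pf}{\medskip\noindent{\sc Proof. }}
\newcommand{\pfof}[1]{\bigskip\noindent{\sc Proof} of #1. }
\newcommand{\done}[1]{\hfill$\square$ (#1)\par\bigskip}

\begin{document}
\maketitle

\section{Introduction.}

Neeman and Zapletal \cite{NZ1,NZ2} proved, from large cardinals at the level of $AD^{L(\R)}$, that reasonable forcing can neither change the theory of $L(\R)$ nor move a set of ordinals from $V\setminus L(\R)$ into $L(\R)$. Following \cite{FM}, a forcing is {\em reasonable} if it keeps $[\alpha]^\omega\cap V$ stationary for all infinite $\alpha$. All our forcings are sets. In \cite{S1}, Schindler asked about the converses, and conjectured a positive answer to the first question.

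\bigskip
{\bf Question 1.} Assume that no reasonable forcing changes the theory of $L(\R)$ with parameters from $\R^V$. Must $AD$ hold in $L(\R)$?

\bigskip
{\bf Question 2.} If $AD$ fails in $L(\R)$, can every subset of $\omega_1$ be put into $L(\R)$ by a reasonable forcing?

\bigskip
Absoluteness for all forcings gives $AD^{L(\R)}$, by work of Woodin and Steel (cf.\ \cite{St}). Absoluteness for proper forcings is only as strong as a remarkable cardinal \cite{S2}. For reasonable forcings the best result we know of is still that of \cite{S1}: if there is no inner model with a strong cardinal, then a reasonable forcing which preserves stationary subsets of $\omega_1$ makes a given subset of $\omega_1$, and a well-ordering of $\R$, $\mathbf\Delta^1_3$. That proof reshapes with mice built above a cutpoint of the core model $K$, and a strong cardinal of $K$ leaves no suitable cutpoint.

We give a coding which needs no cutpoint, and which raises the bound from a strong cardinal to a Woodin cardinal over every set. For an infinite ordinal $\mu$ and $A\subset\mu$, let $\Wd(A,\mu)$ say that some inner model of ZFC contains $A$ and has a Woodin cardinal above $\mu$. Thus $\Wd(\emptyset,\omega)$ says that there is an inner model with a Woodin cardinal. Our results are as follows.

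\begin{thm}\label{coding}
Suppose that there is no inner model with a Woodin cardinal, or just that $\Wd(A,\mu)$ fails for some $A\subset\mu$. Let $x$ be any set. Then $x\in L(\R)$ holds in an extension by a reasonable forcing which preserves stationary subsets of $\omega_1$.
\end{thm}

\begin{thm}\label{wo}
The extension in \ref{coding} can be chosen so that its $L(\R)$ satisfies the Axiom of Choice.
\end{thm}

\begin{thm}\label{freeze}
Suppose that no reasonable forcing which preserves stationary subsets of $\omega_1$ changes the parameter-free theory of $L(\R)$. Then $\Wd(A,\mu)$ holds for all $A\subset\mu$, and $\mathbf\Pi^1_2$-determinacy holds in $V$ and in all its generic extensions.
\end{thm}

If $V$ itself has a Woodin cardinal, the same coding answers Question 1 positively, and proper forcing suffices.

\begin{thm}\label{AD}
Suppose that there is a Woodin cardinal, and that no proper forcing changes the theory of $L(\R)$ with parameters from $\R^V$. Then $AD$ holds in $L(\R)$.
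\end{thm}

The well-ordering in \ref{wo} cannot be required to be projective. By a theorem of Woodin (cf.\ \cite{H}), collapsing the supremum of $\omega$ strong cardinals gives two-step projective absoluteness, and after that no generic extension has a projective well-ordering of $\R$. By \cite{S2}, the forcing in \ref{coding} and \ref{wo} cannot be required to be proper, and the Woodin cardinal cannot be dropped from \ref{AD}. A Woodin cardinal alone does not even imply $\mathbf\Pi^1_2$-determinacy.

We have not proved Schindler's conjecture in full. Question 1 remains open for universes which have no Woodin cardinal but satisfy $\Wd(A,\mu)$ for all $A\subset\mu$. The last section says where the argument stops.

Several ingredients are borrowed. Coding by specializing a tree is due to Harrington and Shelah \cite{HS}, and was combined with a countably closed collapse by Neeman and Norwood \cite{NN}. Adding a Cohen real before a collapse in order to prevent new branches is Mitchell's device \cite{Mi}. The use of Vop\v enka's theorem together with the generic absoluteness of $K$ comes from \cite{S3}. The new point is that the decoding uses all of $HOD^{L(\R)}$ of the {\em final} model. We never identify the mice which make it work; weak covering in that $HOD$ just shows that it cannot get stuck.

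\section{Coding along a stationary set.}

We first construct a generic extension $W$ from an arbitrary stationary set. No inner model theory is used in this section. The theorems will follow by choosing the stationary set suitably.

Fix a regular $\kappa\geq\omega_2$, let $Z=H_\kappa$, and let $\lhd$ well-order $Z$. Put $\lambda=|Z|$. As $[Z]^\omega\subset Z$, we have $\lambda^\omega=\lambda$. For countable $X\prec(Z;\in,\lhd)$ let
$$\pi_X\colon\ \bar X=(N_X;\in,\lhd_X)\ \longrightarrow\ (Z;\in,\lhd)$$
be the inverse of the transitive collapse, and write $z_X=\pi_X^{-1}(z)$ for $z\in X$.

\begin{defn}
In $V$ or in a generic extension, let $H(X)$ be the class of sets which are hereditarily ordinal definable in $L(\R)$ from the parameter $\bar X$. We say that $X$ {\em escapes} if there are an ordinal $\gamma\in N_X$ and a set $y\subset\gamma$ with $y\in H(X)\setminus N_X$.
\end{defn}

So $H(X)$ is a model of ZFC which includes $N_X$. Both $H(X)$ and the property of escaping depend on the model in which $L(\R)$ is formed. As in \cite{FJ}, $S\subset[Z]^\omega$ is {\em projective stationary} if $\{X\in S: X\cap\omega_1\in E\}$ is stationary for every stationary $E\subset\omega_1$.

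\begin{lemma}\label{main}
Let $S$ be a stationary set of countable $X\prec(Z;\in,\lhd)$. There is a reasonable forcing $P$ with the following properties.
\begin{itemize}
\item[(a)] If $S$ is projective stationary, then $P$ preserves stationary subsets of $\omega_1$. If $S$ contains a club, then $P$ is proper.
\item[(b)] If $W$ is a $P$-generic extension in which every $X\in S$ escapes, then $L(\R)^W$ contains $Z$ and satisfies the Axiom of Choice.
\end{itemize}
\end{lemma}

The proof takes up the rest of the section.

We begin by adding a Cohen real $c$. In $V[c]$, let $Q$ consist of the continuous, weakly $\subset$-increasing sequences of members of $S$ of countable successor length, ordered by end-extension. Let $P_1$ be the two-step iteration, let $G_1$ be generic for it, and set $V_1=V[G_1]$. The second step adds a continuous chain $(X_\alpha:\alpha<\omega_1)$ of members of $S$ with union $Z$.

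\claim1 $Q$ adds no $\omega$-sequences of ordinals. Moreover, let $U\supset Z$, and let $S^*\subset[U]^\omega$ be stationary in $V$, with $\sigma\cap Z\in S$ for all $\sigma\in S^*$. Then $S^*$ is stationary in $V_1$.

\pf Work in $V[c]$, where $S^*$ is still stationary. For large $\chi$ there are thus stationarily many countable $N\prec H_\chi$ with $Q\in N$ and $N\cap U\in S^*$. A descending sequence in $Q\cap N$ which meets all dense sets in $N$ has a lower bound: take its union and put $N\cap Z$ on top. This bound decides every name in $N$ for an $\omega$-sequence of ordinals. It also forces $N\cap U$ to be closed under every function $U^{<\omega}\to U$ which has a name in $N$. \done{Claim 1}

\claim2 Let $\gamma<\kappa$ and let $Y\subset\gamma$ be in $V_1$. If $Y\cap\sigma\in V$ for every countable $\sigma\in V$, then $Y\in V$.

\pf Suppose first that $Y\notin V[c]$. In $V[c]$, let $q$ force this, as well as the hypothesis, about $\dot Y$. Take a countable $N\prec H_\chi$ containing $Q$, $q$, $\dot Y$, with $X=N\cap Z\in S$. Choose conditions $q_u\in N$ below $q$, for $u\in2^{<\omega}$, such that $q_u$ is in the $|u|$-th dense set of $N$, and such that $q_{u^\frown0}$ and $q_{u^\frown1}$ extend $q_u$ and decide ``$\xi\in\dot Y$'' in opposite ways for some $\xi\in X$. For $r\in2^\omega$, a lower bound of the $q_{r\restriction n}$ forces a value $f(r)$ for $\dot Y\cap X$. Then $f\colon2^\omega\to\mathcal P(X\cap\gamma)$ is continuous and injective, and all its values are in $V$.

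For each $r\in 2^\omega\cap V$, some initial segment of $c$ decides $f(r)$. Hence there is an uncountable $F\subset 2^\omega$ in $V$ with $f\restriction F\in V$. The closure $\bar F$ of $F$ in $V[c]$ includes a perfect set coded in $V$, so it contains some $r\notin V$. The graph of $f\restriction\bar F$ is the closure of the graph of $f\restriction F$, so it is a closed set coded in $V$. But $r$ is the only real which this set pairs with $f(r)\in V$. By absoluteness $r\in V$, a contradiction.

So $Y$ has a Cohen name $\dot Y$. Take a countable $\sigma\in V$ such that every Cohen condition which leaves some statement ``$\xi\in\dot Y$'' undecided does so for some $\xi\in\sigma$. An initial segment of $c$ decides $\dot Y\cap\sigma$, and therefore decides $\dot Y$. \done{Claim 2}

Using nice names, we take $P_1$ to have size $\lambda$. In $V_1$ we have CH and $\omega_2=(\lambda^+)^V$.

The remaining steps use two standard forcings. For a tree $T$ without uncountable chains, ${\rm Spec}(T)$ consists of the finite partial functions $T\to\omega$ which are injective on chains. It is c.c.c.\ \cite{BMR}. So is every finite support product of such forcings, being ${\rm Spec}$ of the disjoint union of the trees. For $g\colon\R\to\R$, let ${\rm Code}(g)$ be the almost disjoint forcing \cite{JSo} which codes $\{(r,k,l): g(r)(k)=l\}$ by a real, relative to a fixed Borel assignment of almost disjoint sets to triples. It is $\sigma$-centered, and it adds a Borel function which agrees with $g$ on all the old reals.

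In $V$, fix transitive elementary submodels $M_1\in M_2\in\cdots$ of $H_{\lambda^+}$, each of size $\lambda$, with $Z,\lhd,S\in M_1$. We define $P_n\in M_n$, with generic $G_n$ and extension $V_n=V[G_n]$, by $P_{n+1}=P_n*\dot R_n$. Here:
\begin{itemize}
\item $R_1$ is the finite support product of $\omega$ copies of ${\rm Spec}(T)$ for each tree $T\in M_1[G_1]$ without uncountable chains;
\item for $n\geq2$, $R_n$ is the finite support product of $\omega$ copies of ${\rm Code}(g)$ for each $g\colon\R\to\R$ in $M_n[G_n]$.
\end{itemize}
Inductively, $V_n$ satisfies CH, and $M_n[G_n]$ is a transitive elementary submodel of $H_{\omega_2}^{V_n}$ of size $\omega_1$. In particular it contains all reals of $V_n$, and $R_n$ is c.c.c.\ of size $\omega_1$. Let $P=\bigcup_nP_n$ be the direct limit, let $G$ be generic for it, and set $W=V[G]$. Then $W$ is a c.c.c.\ extension of $V_1$.

\claim3 $P$ is reasonable and satisfies (a).

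\pf Every $S^*$ as in Claim 1 is stationary in $W$. For reasonability, apply this to $\{\sigma\in[Z\cup\alpha]^\omega\cap V:\sigma\cap Z\in S\}$ and project to $\alpha$. For the first part of (a), apply it to $\{X\in S:X\cap\omega_1\in E\}$. If $S$ contains a club, then every stationary subset of $[U]^\omega$, for $U\supset Z$, includes such an $S^*$, so $P$ is proper. \done{Claim 3}

Only a few of the factors of the $R_n$ will be used for coding. The others are there for the sake of the next claim.

\claim4 Every subset of a set in $V$ which is definable in $W$ from parameters in $V$ belongs to $V$.

\pf It suffices to find, for each $p\in P$, a generic $G'$ with $p\in G'$ and $V[G']=W$. For then a statement about members of $V$ holds in $W$ iff it is forced by the trivial condition.

Say $p\in P_m$. Change finitely many digits of $c$ to get a real $c'$ extending the Cohen part of $p$. Then $V[c']=V[c]$. Let $q\in Q$ be the interpretation by $c'$ of the next part of $p$. Choose $\beta$ such that $X_\beta$ includes the last entry of $q$. The cones below $(X_\alpha:\alpha\leq\beta)$ and $q^\frown(X_\beta)$ are isomorphic by exchanging these initial segments, so $q^\frown(X_\alpha:\beta\leq\alpha<\omega_1)$ is generic. This gives $G'_1$. Each of $G_1$, $G'_1$ is in the extension of $M_1$ by the other. Hence $V[G'_1]=V_1$, and $M_n[G'_1]=M_n[G_1]$ for all $n$. In particular $R_1$ is unchanged.

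Now let $r\in R_1$ be the interpretation by $G_1'$ of the next part of $p$. By density, each condition of a factor belongs to the generic filters of infinitely many copies of that factor. So a finite permutation of copies turns the $R_1$-generic into one containing $r$. This gives $G'_2$, and again $V[G_2']=V_2$ and $M_n[G'_2]=M_n[G_2]$ for $n\geq2$. Continue in this way up to $G'_m$. The rest of the iteration is defined in $V_m$ from $(M_n[G_m]:n\geq m)$, which has not changed, so we keep its generic. \done{Claim 4}

Assume from now on that every $X\in S$ escapes in $W$. Let $(\gamma^X,y^X)$ be the least witness in the canonical well-ordering of $H(X)^W$. This pair is uniformly definable from $\bar X$ in $L(\R)^W$. By Claim 4, the function $X\mapsto(\gamma^X,y^X)$ on $S$ is in $V$.

\claim5 There are a club $C\subset\omega_1$ and a sequence $(w_\alpha:\alpha\in C)\in V_2\cap L(\R)^W$ such that $w_\alpha$ is a well-ordering of $\omega$ of type $\alpha$.

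\pf In $M_1[G_1]$ choose a bijection $e\colon\omega_1\to Z$. Let $\mathfrak A=(\omega_1;\varepsilon,\lhd')$ be the pullback of $(Z;\in,\lhd)$ under $e$, and let $C$ be the club of $\alpha$ with $e[\alpha]=X_\alpha$. For $\alpha\in C$, the transitive collapse of $\mathfrak A\restriction\alpha$ is $\bar X_\alpha$.

Call $t\subset\beta$ {\em new at} $\beta$ if there is no $j<\beta$ with $t=\{k<\beta:k\mathrel\varepsilon j\}$. Let $T$ consist of the triples $(\beta,i,t)$ such that
$$i<\beta\in C,\quad t\hbox{ is new at }\beta,\quad e(i)\hbox{ is an ordinal},\quad e[t]\subset e(i),\quad e[t]\in Z.$$
Put $(\beta,i,t)<(\beta',i',t')$ iff $\beta<\beta'$, $i=i'$, and $t=t'\cap\beta$. This is a tree in $M_1[G_1]$.

$T$ has no uncountable chain in $V_1$. Otherwise let $Y\subset e(i)$ be the union of the sets $e[t]$ along such a chain. Then $Y\cap X_\beta=e[t]\in V$ for each node $(\beta,i,t)$ of the chain. By Claim 2, $Y\in V$, and so $Y\in Z$. If $Y=e(j)$ and $(\beta,i,t)$ is a node of the chain with $\beta>j$, then $t$ is not new at $\beta$, a contradiction.

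Hence $M_2[G_2]$ contains some $s\colon T\to\omega$ which is injective on chains. It also contains functions $g,h\colon\R\to\R$ as follows.
\begin{itemize}
\item If $w$ is a well-ordering of $\omega$ of type $\alpha\in C$, and $\alpha'$ is the next point of $C$, then $g(w)$ codes $\mathfrak A\restriction\alpha'$ and a well-ordering of $\omega$ of type $\alpha'$.
\item If $r$ codes a node of $T$, then $h(r)$ codes the value of $s$ at that node.
\end{itemize}
In $W$ there are Borel functions $\hat g,\hat h$ which agree with $g,h$ on $\R\cap V_2$.

We define $w_\alpha$ by recursion in $V_2$. Choose the first one arbitrarily. If $\alpha'$ follows $\alpha$ in $C$, let $w_{\alpha'}$ be the well-ordering given by $g(w_\alpha)$.

Let $\alpha$ be a limit point of $C$, and let $X=X_\alpha$. Let $i<\alpha$ and $t\subset\alpha$ correspond to $\gamma^X$ and $y^X$ under the isomorphism $\bar X\cong\mathfrak A\restriction\alpha$. Then $t$ is new at $\alpha$, as $y^X\notin N_X$. Also $e[t]=\pi_X[y^X]\in V$. Set
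$$B=\{\beta\in C\cap\alpha:\ i<\beta\hbox{ and }t\cap\beta\hbox{ is new at }\beta\}.$$
For $\beta\in B$ we have $e[t\cap\beta]=e[t]\cap X_\beta\in Z$, so $(\beta,i,t\cap\beta)\in T$. These nodes form a chain. Thus $\sigma(\beta)=s(\beta,i,t\cap\beta)$ defines an injection $\sigma\colon B\to\omega$. Let $d$ be a set of ordinals which codes, in a fixed way,
$$(w_\beta:\beta\in C\cap\alpha),\quad\mathfrak A\restriction\alpha,\quad t,\quad\sigma.$$
All ordinals below $\alpha$ are countable in $L[d]$. Suppose that $\alpha=\omega_1^{L[d]}$. For $j<\alpha$, let $f(j)$ be the least point at which $t$ and $\{k<\alpha:k\mathrel\varepsilon j\}$ differ. Every $\beta\in C\cap\alpha$ which is above $i$ and closed under $f$ is in $B$. So $B$ is uncountable in $L[d]$, although $\sigma\in L[d]$. This contradiction shows that $\alpha$ is countable in $L[d]$. Let $w_\alpha$ be the $L[d]$-least well-ordering of $\omega$ of type $\alpha$.

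The same recursion can be run in $L(\R)^W$ from $\hat g$, $\hat h$, and the data at $\min C$, recovering $C$ and $\mathfrak A$ along the way. At successor steps, apply $\hat g$ to $w_\alpha\in V_2$. At a limit step we know $\mathfrak A\restriction\alpha$, hence $\bar X_\alpha$, hence $i$, $t$, and $B$. To find $\sigma(\beta)$, apply $\hat h$ to the code of $(\beta,i,t\cap\beta)$ given by $w_\beta$. This code is a real of $V_2$, so the answer is correct. \done{Claim 5}

\claim6 $L(\R)^W=L[D]$ for a set of ordinals $D$, and $Z\in L[D]$.

\pf Let $n\geq2$, and let $E\subset\omega_1$ be in $M_n[G_n]$. That model contains a function sending each well-ordering $w$ of $\omega$ to the set of integers whose $w$-rank is in $E$. In $W$ it extends to a Borel function, and applying this to the $w_\alpha$ yields $E$. So $E$ is uniformly definable in $L(\R)^W$ from $(w_\alpha:\alpha\in C)$ and a real. It follows that every $\omega$-sequence in $W$ of such sets $E$ is in $L(\R)^W$.

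In $V$ choose bijections $b_n\colon Z\to M_n$ with $b_n\in M_{n+1}$. Let $E_n\subset\omega_1$ in $M_{n+1}[G_{n+1}]$ code $(e,b_n,G_n)$, and let $D$ code $(E_n:1\leq n<\omega)$. Then $L[D]\subset L(\R)^W$. Moreover $L[D]$ contains $Z$, $e$, $(b_n:1\leq n<\omega)$, $G$, and $M_1[G_1]$, and hence all reals of $V_1$.

Let $r\subset\omega$ be in $W$. By the c.c.c.\ there is a countable $\tau\subset\omega\times P$ in $V_1$ with $r=\{k:\exists p\in G\ (k,p)\in\tau\}$. As $P\subset\bigcup_nM_n$, the maps $b_n\circ e$ identify $\tau$ with a countable subset of $\omega\times\omega\times\omega_1$ in $V_1$, which is coded by a real of $V_1$. So $\tau$, and with it $r$, is in $L[D]$. \done{Claim 6, Lemma \ref{main}}

\section{Deriving the theorems.}

We need the core model theorem of Jensen and Steel \cite[Theorem 1.1]{JS}, in the following form. Let $a\subset m$, and suppose that $\Wd(a,m)$ fails. Then the core model $K(a,m)$, built over the transitive closure of $\{a,m\}$, exists and has these properties.
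\begin{itemize}
\item[(K1)] In every generic extension $\Wd(a,m)$ still fails, and $K(a,m)$ is the same model.
\item[(K2)] If $m$ is countable, then $K(a,m)|\omega_1$ is definable over $J_{\omega_1}(\R)$ from $a$ and $m$, by a formula which does not depend on the universe.
\item[(K3)] If $\nu>m$ is a singular cardinal, then $(\nu^+)^{K(a,m)}=\nu^+$.
\end{itemize}
The paper \cite{JS} treats $a=\emptyset$, $m=\omega$; the general case is its standard relativization to mice over a set. Only the unrelativized case is needed if there is no inner model with a Woodin cardinal.

We also use two results of Martin and Solovay (\cite{MS}, cf.\ \cite[\S15]{Ka}). In ZF $+$ DC, if every real has a sharp, then there is an ordinal definable tree projecting to a universal $\Pi^1_2$ set. In ZFC, if every set has a sharp, then $V$ is $\Sigma^1_3$-correct in its generic extensions.

\pfof{\ref{coding} and \ref{wo}} Fix $A\subset\mu$ such that $\Wd(A,\mu)$ fails. We may take $\mu$ to be a cardinal. If some set of ordinals has no sharp, we take $A$ to be such a set; this is possible as $\Wd(A,\mu)$ implies that $A^\sharp$ exists. Let $\delta>\mu$ be a singular cardinal, and let $\kappa>\delta^+$ be regular with $x\in Z=H_\kappa$.

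We consider countable $X\prec(Z;\in,\lhd)$ with $A,\mu,\delta\in X$. Call $X$ {\em small} if $\Wd(A_X,\mu_X)$ fails in $V$. (If there is no inner model with a Woodin cardinal, one may simply take $A=\emptyset$ and $\mu=\omega$, and then every $X$ is small.) For small $X$ set
$$k(X)=(\delta_X^+)^{K(A_X,\mu_X)}.$$
Let $S$ be the set of $X$ such that either $X$ is not small, or $k(X)\neq\otp(X\cap\delta^+)$.

\claim7 $S$ is projective stationary.

\pf Let $F\colon Z^{<\omega}\to Z$, and let $E\subset\omega_1$ be stationary. Take $Y\prec(Z;\in,\lhd,F)$ of size $\delta$ with $\delta\cup\{\delta,A\}\subset Y$. Then $\eta=Y\cap\delta^+$ is an ordinal below $\delta^+$. Take a countable $X'\prec(Z;\in,\lhd,F)$ with $A,\mu,\delta,\eta\in X'$ and $X'\cap\omega_1\in E$. As there are definable Skolem functions, $X=X'\cap Y$ is an elementary submodel too. We have
$$X\cap\delta=X'\cap\delta\quad\hbox{and}\quad\otp(X\cap\delta^+)=\otp(X'\cap\eta)<\otp(X'\cap\delta^+).$$
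Smallness and the value of $k$ depend only on the intersection with $\delta$. So at least one of $X$, $X'$ is in $S$. \done{Claim 7}

Let $W$ be an extension by the forcing which \ref{main} gives for $S$. It remains to see that every $X\in S$ escapes in $W$. In the next two claims, $L(\R)$ and $H(X)$ are those of $W$.

\claim8 Every small $X\in S$ escapes.

\pf Let $g$ be $\Col(\omega_1,\R)$-generic over $W$. Then $L(\R)[g]$ has the same reals as $W$, and it equals $L[B]$ for some $B\subset\omega_1$. Let $H$ be the class of sets which are hereditarily ordinal definable from $\bar X$ in $L[B]$. Then $N_X\subset H$. By the homogeneity of the collapse, every set of ordinals in $H$ is in $H(X)$. By Vop\v enka's theorem \cite[15.46]{Je}, $L[B]$ is a set generic extension of $H$.

By (K1), $\Wd(A_X,\mu_X)$ fails in $W[g]$, and therefore in $W$, $L[B]$, and $H$. Write $K$ for $K(A_X,\mu_X)$ and $\omega_1$ for $\omega_1^V$. By (K1), (K2), and (K1) again,
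$$K^H|\omega_1=K^{L[B]}|\omega_1=K^W|\omega_1=K^V|\omega_1.$$
As $\delta_X<\omega_1$, the cardinal successor of $\delta_X$ in $K^H$ is $k(X)$.

Suppose that $X$ does not escape. Then $H$ and $N_X$ have the same subsets of each ordinal in $N_X$. So $\delta_X$ is a singular cardinal in $H$, and its successor there is $\otp(X\cap\delta^+)$. Applying (K3) in $H$ gives $k(X)=\otp(X\cap\delta^+)$, contrary to $X\in S$. \done{Claim 8}

\claim9 Every $X$ which is not small escapes.

\pf Suppose that $\Wd(A_X,\mu_X)$ holds and that $X$ does not escape. Then $A_X^\sharp$ exists and is coded by a subset of $\mu_X$ in $H(X)$. Hence it is in $N_X$. Being a sharp is downward absolute, so by elementarity $A^\sharp$ exists in $H_\kappa$, and thus in $V$. By the choice of $A$, every set has a sharp. This remains true in $W$, so $H(X)$ contains the Martin--Solovay tree of $L(\R)$.

For a real $r$ coding a pair $a\subset m$, let $\varphi(r)$ say:
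\begin{quote}
there are a countable $\eta>m$ and $D\subset\eta$ such that $a\in L_\eta[D]=V_\eta^{L[D]}$ and $\eta$ is Woodin in $L[D]$.
\end{quote}
This is $\Sigma^1_3$. It holds in $V$ of the codes for $(A_X,\mu_X)$. Indeed, $\Wd(A_X,\mu_X)$ gives such $\eta$ and $D$, possibly uncountable, and we may collapse a countable elementary hull of $D^\sharp$ which includes $\mu_X\cup\{\mu_X,A_X\}$.

Let $g\in V$ be $\Col(\omega,\mu_X)$-generic over $N_X$. As $X$ does not escape, $g$ is generic over $H(X)$, and $H(X)[g]$ and $N_X[g]$ have the same reals. Let $r\in N_X[g]$ code $(A_X,\mu_X)$. By Shoenfield absoluteness $\varphi(r)$ holds in $W$. The Martin--Solovay tree provides a real witness in $H(X)[g]$, so $N_X[g]\models\varphi(r)$. By elementarity, $\varphi$ holds of a code for $(A,\mu)$ in some $\Col(\omega,\mu)$-extension of $V$. Then $\Wd(A,\mu)$ holds there, contradicting (K1). \done{Claim 9}

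By \ref{main}, $L(\R)^W$ satisfies the Axiom of Choice and contains $Z$, and hence $x$. \done{\ref{coding}, \ref{wo}}

\pfof{\ref{freeze}} Adding $\omega_1$ Cohen reals is c.c.c., and it makes the Axiom of Choice fail in $L(\R)$. So by \ref{wo}, $\Wd(A,\mu)$ holds for all $A\subset\mu$. This statement passes to generic extensions: take an inner model which contains the forcing and a name for $A$, and which has a Woodin cardinal above them, and apply the Levy--Solovay theorem. It therefore suffices to derive determinacy in $V$.

This is standard. Every set has a sharp. Fix a $\Delta^1_2(z)$ set of reals, and let $N$ be an inner model with $z\in N$ and with a Woodin cardinal $\eta$. Let $g$ be $\Col(\omega,\eta)$-generic over $V$. The two definitions of our set remain equivalent in $V[g]$ by $\Sigma^1_3$-correctness, and hence in $N[g]$ by Shoenfield absoluteness. By a theorem of Woodin (cf.\ \cite[\S6]{N}), $N[g]$ satisfies $\Delta^1_2(z)$-determinacy. Being a winning strategy for our game is $\Pi^1_2(z)$, so there is one in $V[g]$, and hence in $V$. Finally, $\mathbf\Delta^1_2$-determinacy implies $\mathbf\Pi^1_2$-determinacy by a theorem of Martin (cf.\ \cite{KS}). \done{\ref{freeze}}

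\pfof{\ref{AD}} We use two theorems. If there is a Woodin cardinal, then every universally Baire set is determined (Neeman, cf.\ \cite[\S6]{N}). If every set of reals which is Suslin and co-Suslin in $L(\R)$ is determined, then $AD$ holds in $L(\R)$ (Kechris and Woodin \cite{KW}). So let $T,U\in L(\R)$ be trees with $p[T]=B$ and $p[U]=\R\setminus B$, both ordinal definable in $L(\R)$ from a real $z$. We show that $B$ is universally Baire.

Let $\theta$ be an infinite cardinal, let $\rho=2^\theta$, and let $Z=H_{\rho^+}$. We claim that in $V$, stationarily many $X$ do not escape. Otherwise let $S$ be a club of $X$ which escape in $V$, and let $W$ be the proper extension given by \ref{main}. That $X$ escapes is a statement of $L(\R)$ about any real coding $\bar X$. So every $X\in S$ escapes in $W$, and $L(\R)^W$ satisfies the Axiom of Choice. This is impossible, since Choice fails in $L(\R)$ after adding $\omega_1$ Cohen reals.

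Work in $V$, and consider an $X$ with $z,\theta\in X$ which does not escape. Then $T,U\in H(X)$, and $2^{\theta_X}=\rho_X$ in $H(X)$. Every filter in $V$ which is $\Col(\omega,\theta_X)$-generic over $N_X$ is generic over $H(X)$, and the two extensions have the same reals. By the absoluteness of well-foundedness, this collapse therefore forces over $H(X)$ that every real is in $p[T]\cup p[U]$.

In $H(X)$, choose for each nice name for a real a name for a branch which witnesses this. At most $\rho_X$ ordinals occur as possible values on these branches. Restrict $T$ and $U$ to those ordinals and relabel. We get trees $\bar T,\bar U\in H(X)$ on $\omega\times\rho_X$, and these belong to $N_X$. In $V$ we have $p[\bar T]\subset B$ and $p[\bar U]\cap B=\emptyset$, while
$$N_X\models\hbox{``}\Col(\omega,\theta_X)\hbox{ forces }p[\bar T]\cup p[\bar U]=\R\hbox{''}.$$

By Fodor's lemma, $\pi_X(\bar T,\bar U)$ has a constant value $(T^*,U^*)$ on a stationary set of such $X$. By elementarity, $\Col(\omega,\theta)$ forces $p[T^*]\cup p[U^*]=\R$. Given a branch $(r,f)$ of $T^*$ in $V$, choose $X$ in the stationary set with ${\rm ran}(f)\subset X$. Then $(r,\pi_X^{-1}\circ f)$ is a branch of $\bar T$, so $r\in B$. Likewise $p[U^*]\cap B=\emptyset$. By absoluteness, $p[T^*]=B$ in $V$, and the two projections remain disjoint after the collapse. As $\theta$ was arbitrary, $B$ is universally Baire. \done{\ref{AD}}

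\section{Further remarks.}

In the last proof, absoluteness for proper forcing gave stationarily many $X$ which do not escape. Absoluteness for reasonable forcing gives club many.

\bigskip
{\bf Fact.} Under the hypothesis of Question 1, for every regular $\kappa\geq\omega_2$, the countable $X\prec(H_\kappa;\in,\lhd)$ which escape form a nonstationary set.

\pf Otherwise apply \ref{main} to this set. As in the proof of \ref{AD}, its members still escape in $W$, so that $L(\R)^W$ satisfies the Axiom of Choice. \done{Fact}

The conclusion of the Fact does not mention forcing, and to prove Schindler's conjecture it would suffice to derive $AD^{L(\R)}$ from it. The obstacle to a core model induction lies in Claim 8. There the core model is built inside $L(\R)[g]$. That model has no sharp for $\R$, so it is not closed under the operators, such as $a\mapsto M_1^\sharp(a)$, relative to which the next core models are built. We do not know how to prove the analogue of Claim 8 for those models.

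\end{document}
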